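# All nonrelativistic contractions of twisted Poincaré algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all classical $r$-matrices of the $D=4$ Galilei algebra which arise as $c\to\infty$ limits of twists of the Poincaré algebra. The twist is arbitrary, and both its parameters and its reference frame may depend on $c$ in any way. The limits form ten explicit families, each quantized by a product of at most three exponentials. If only the cocommutator is required to converge, exactly one further family appears. The resulting twisted space-times fall into four types. A generic Abelian twist built from Galilean boosts and momenta is not a limit of Poincaré twists, and the space-time $[x_1,x_2]\sim t^2+1$ is not a limit of any Poincaré-covariant one, twisted or not.

## 1. Introduction

Drinfeld twists are the simplest way to reconcile a noncommutative space-time with a relativity principle. The best known examples are the canonical [1] and Lie-algebraic [2] twists of the Poincaré algebra. To use such models at low velocities one needs their $c\to\infty$ limits. Conversely, one would like to know whether a given nonrelativistic model can have a relativistic origin.

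Daszkiewicz [3] contracted these two twists with the deformation parameter proportional to $1$, $c$ or $1/c$, and obtained five twisted Galilei algebras. Quadratic and two-parameter twists were added in [4, 5], and further examples in [6]. Contractions of Lie bialgebras in general were formulated in [7]. In $2+1$ dimensions Trześniewski [8] derived Galilean contractions from the full list of Poincaré $r$-matrices. This continued [9], where automorphisms are applied before the limit is taken.

In $3+1$ dimensions, the Poincaré $r$-matrices leading to twists were classified by Zakrzewski [10], and Poisson–Lie structures on the Galilei group were listed by Brihaye, Kowalczyk and Maślanka [11]. The latter authors expect some of their structures to be contractions, but do not determine which. As far as we know, this has remained open even for twists. It is not enough to contract the normal forms of [10] one by one. They are fixed only up to Poincaré transformations, and these may themselves diverge with $c$.

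Our aim is to settle the question for all twists. The new content is the exact determination of which Galilei $r$-matrices are limits, including the proof that no others occur.

Section 2 recalls the Poincaré twists and writes them in an arbitrary frame. Sections 3 and 4 treat contractions with convergent and divergent twist factors, respectively. Section 5 gives the twists and the space-times, and Section 6 contains final remarks.

## 2. Twisted Poincaré algebras

Put $u=1/c$. For $p\in\mathbb R^3$ write $P_p=p_iP_i$, and similarly for other generators. Indices $a,b$ take the values $1,2$. The vectors $w,y$ always lie in the $(1,2)$-plane, and all parameters are real.

Let $\mathfrak g_u$ be the real Lie algebra with nonzero brackets
$$
[J_p,X_q]=X_{p\times q}\quad(X=J,K,P),\qquad [K_p,H]=P_p,
$$
$$
[K_p,P_q]=u^2(p\cdot q)H,\qquad [K_p,K_q]=-u^2J_{p\times q}.\tag{1}
$$
It is the Poincaré algebra for $u>0$ and the Galilei algebra for $u=0$. Up to factors $\pm i$, the generators $H,P,K,J$ are the $\Pi_0,\Pi_i,V_i,K_{ij}$ of [3]. We denote by $V$ the span of $H$ and the $P_i$.

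A twist $\mathcal F=1+O(h)$ has a classical $r$-matrix defined by $\mathcal F-\mathcal F_{21}=hr+O(h^2)$. It solves the classical Yang–Baxter equation (CYBE) $[[r,r]]=0$, where
$$
[[X\wedge Y,r]]=X\wedge[Y,r]-Y\wedge[X,r].\tag{2}
$$
Let $\mathcal R_u\subset\Lambda^2\mathfrak g_u$ be the set of real solutions.

Conversely, Etingof and Kazhdan [12] (see also [13]) constructed a universal series $\mathcal F(r)=1+hr/2+\dots$ which is a twist for every antisymmetric solution of the CYBE. Its coefficient of $h^k$ is a fixed linear combination of products of the legs of $k$ copies of $r$.

We shall use the light-cone generators
$$
P_+=P_3+uH,\qquad N_1=K_1-uJ_2,\qquad N_2=K_2+uJ_1 .
$$
The elements $H,P_a,P_+,N_a,K_3,J_3$ span a subalgebra $\mathfrak s_u$. In it $J_3$ rotates $P_a$ and $N_a$, and the other nonzero brackets are
$$
[N_a,H]=P_a,\quad [N_a,P_b]=u\delta_{ab}P_+,\quad [K_3,N_a]=uN_a,
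$$
$$
[K_3,P_+]=uP_+,\qquad [K_3,H]=P_+-uH.\tag{3}
$$
With suitably normalized parameters $\tau,z_1,z_2,z_3$, a general translation acts by
$$
N_a\to N_a'=N_a+\tau P_a+z_aP_+,\qquad K_3\to K_3+z_3P_+-u\tau H,
$$
$$
uJ_3\to uJ_3-z_2P_1+z_1P_2.\tag{4}
$$
We also put
$$
b_0=P_i\wedge K_i,\qquad b_3=H\wedge K_3-P_1\wedge J_2+P_2\wedge J_1,
$$
$$
b_+=P_a\wedge N_a+P_+\wedge K_3=b_0+ub_3,
$$
and define $b_1,b_2$ from $b_3$ by cyclic permutation.

Zakrzewski [10] proved that for $u>0$ every Lie bialgebra structure on $\mathfrak g_u$ has the form $\delta_r(X)=[X,r]$. He also proved the following. If such an $r$ is a nonzero solution of the CYBE, or has a nonzero Lorentz–Lorentz part, then up to an automorphism and a real factor it is one of the 21 entries of his Table 1. With $a_0=fP_3\wedge H+lP_1\wedge P_2$, these entries are contained in the following expressions.

| entries | $r$ |
|---|---|
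| 1 | $\gamma J_3\wedge K_3+a_0$ |
| 2, 3, 7, 8 | $sb_++\gamma N_1\wedge N_2+P_+\wedge(\sigma J_3+N_w+P_y)$ |
| 4 | $(N_1+\beta P_2)\wedge(N_2+\beta P_1)+P_+\wedge P_y$ |
| 5 | $K_3\wedge N_1-uJ_3\wedge N_2+\gamma N_1\wedge N_2$ |
| 6 | $(K_3+\beta P_2)\wedge N_1+\kappa b_2$ |
| 9–12, 19–21 | $P_1\wedge(sN_1+\beta N_2)+P_+\wedge(sK_3+N_w)+a$, with $a\in\Lambda^2V$ |
| 13–15 | $J_3\wedge(\alpha H+\sigma P_3)+a_0$ |
| 16 | $P_1\wedge K_3+a_0$ |
| 17, 18 | $P_+\wedge(K_3+\sigma J_3+P_y)+lP_1\wedge P_2$ |

Entry 11 has been rotated by a right angle. Entry 6 solves the CYBE only for $\kappa=0$. One term printed in entry 12 must vanish [14]. This does not affect us, because we solve for $a$ below.

The automorphisms of $\mathfrak g_u$ are generated by the connected Poincaré group, the rescalings of $V$, and the reflection of the second axis. The last two only change coefficients in the table. By the Iwasawa decomposition, a Poincaré transformation is an element of the group generated by $K_3,N_1,N_2$, followed by a translation and a rotation. Formulas (3) and (4) then show that, up to a rotation, every $r\in\mathcal R_u$ belongs to one of six classes.

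**(A)** Entries 9–12 and 19–21 give $r=b+a$, where
$$
b=P_1\wedge(sN_1+\beta N_2)+P_+\wedge(sK_3+N_w),
$$
$$
a=(\phi_1P_1+\phi_2P_2+\phi_3P_+)\wedge H+lP_1\wedge P_2+P_+\wedge P_y .
$$
By (2) and (3), $[[b,b]]=0$. The bracket $[[b,a]]$ has components along $P_+\wedge P_2\wedge H$, $P_+\wedge P_1\wedge H$ and $P_+\wedge P_1\wedge P_2$. They vanish exactly when
$$
s\phi_2=0,\qquad 2s\phi_1+\beta\phi_2=0,\qquad \beta\phi_3+w_1\phi_2-w_2\phi_1+usl=0.\tag{5}
$$

**(B)** Entries 17 and 18 give $r=P_+\wedge Z+lP_1\wedge P_2$ with $Z\in\mathfrak s_u$.

**(C)** Entries 2, 3, 7 and 8 give
$$
r=sb_++\gamma(N_1+\tau P_1)\wedge(N_2+\tau P_2)+P_+\wedge(\sigma J_3+N_w+P_y-us\tau H).\tag{6}
$$

**(D)** This class consists of the conjugates of entries 1, 4 and 13–16. The translates of entry 1 have the form
$$
r=(J_3+P_y)\wedge Z+a_0,\qquad Z\in\langle K_3,H,P_3\rangle .\tag{7}
$$
Entries 13–16 are limits of these translates at fixed $u$.

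To describe a general Lorentz conjugate, turn the axis of entry 1 into the first axis. The entry is then invariant under $K_1$ and $J_1$, whose group can bring any time-like vector into the plane $\langle H,P_3\rangle$. Up to a rotation it therefore suffices to apply a boost $e^{\theta\,{\rm ad}K_3}$ and a translation. For $\theta\ne0$ this gives
$$
r=\gamma(K_1-\rho_1J_2+\tau_1P_1+z_1Q_1)\wedge(K_2+\rho_2J_1+\tau_2P_2+z_2Q_2)+y_1Q_1\wedge P_1+y_2Q_2\wedge P_2,\tag{8}
$$
$$
Q_1=P_3+\rho_2H,\quad Q_2=P_3+\rho_1H,\quad \rho_1=u\tanh u\theta,\quad\rho_2=u\coth u\theta .
$$
The conjugates of entry 4 are
$$
\gamma(N_1+T_{1b}P_b+z_1P_+)\wedge(N_2+T_{2b}P_b+z_2P_+)+P_+\wedge P_y
$$
with $T$ symmetric. A rotation diagonalizing $T$ brings them to the form (8) with $\rho_1=\rho_2=u$.

**(E)** Entry 6 with $\kappa=0$ gives
$$
r=(\eta K_3+\gamma N_2+\beta P_2+kP_+-u\eta\tau H)\wedge N_1'.\tag{9}
$$

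**(F)** Entry 5 gives
$$
r=\eta(K_3+z_3P_+-u\tau H)\wedge N_1'-\eta(uJ_3-z_2P_1+z_1P_2)\wedge N_2'+\gamma N_1'\wedge N_2'.\tag{10}
$$

In (B)–(F) all values of the displayed free parameters give solutions of the CYBE:

- In (B), $[Z,P_+]\in\mathbb RP_+$ and $[Z,P_1\wedge P_2]\in P_+\wedge V$.
- Formula (6) is a translate of its $\tau=0$ case. There the solution $sb_++\gamma N_1\wedge N_2$ is annihilated by $P_+,J_3,N_a$, and is sent into $P_+\wedge\mathfrak s_u$ by $P_a$. By (2), the last term may be added.
- In (7) and (8), the two factors of the first term commute and annihilate the remaining terms.
- In (9), the two factors span a subalgebra.
- Formula (10) is a translate of $\eta(K_3\wedge N_1-uJ_3\wedge N_2)+\gamma N_1\wedge N_2$.

## 3. Nonrelativistic contractions: convergent twist factors

Call $r\in\Lambda^2\mathfrak g_0$ a *contraction limit* if there are $u_n\to0^+$ and $r_n\in\mathcal R_{u_n}$ with $r_n\to r$. This allows any dependence of the parameters and the frame on $c$.

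Contraction limits are exactly the $r$-matrices of limits of Poincaré twist factors. To see this, identify all $U(\mathfrak g_u)$ by symmetrization, so that the product is polynomial in $u$. If twists converge order by order in $h$, so do their $r$-matrices. If $r_n\to r$, then the universal twists $\mathcal F(r_n)$ converge to the Galilei twist $\mathcal F(r)$, and the twisted coproducts and antipodes converge with them.

We use the notation
$$
r[\phi,\chi,\lambda,\xi]=P_\phi\wedge H+\chi_{ij}P_i\wedge K_j+\tfrac12\epsilon_{ijk}(\lambda_kP_i\wedge P_j+\xi_kK_i\wedge K_j),\qquad \mu_k=\epsilon_{ijk}\chi_{ij}.
$$
For $\xi=0$, formula (2) gives in the Galilei algebra
$$
[[r,r]]=-2(\mu\cdot\phi)\,P_1\wedge P_2\wedge P_3.\tag{11}
$$

**Theorem.** *An element of $\Lambda^2\mathfrak g_0$ is a contraction limit if and only if a Galilei transformation brings it to one of the following forms:*

**i)** $r[\phi,\chi,\lambda,0]$ with $\chi^3=0$, $\chi^2\phi=0$, $\mu\cdot\phi=0$;

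**ii)** $s(P_1\wedge K_1+P_3\wedge K_3)+\beta P_1\wedge K_2+P_3\wedge(K_w+P_y+fH)+lP_1\wedge P_2$ with $\beta f=0$;

**iii)** $P_3\wedge(\sigma J_3+\beta K_3+K_w+P_y+fH)+lP_1\wedge P_2$;

**iv)** $sb_0+P_3\wedge(\sigma J_3+K_w+P_y+fH)+lP_1\wedge P_2$;

**v)** $sb_0+\gamma K_1\wedge K_2+P_3\wedge(\sigma J_3+K_w+P_y)$ with $\gamma\ne0$;

**vi)** $J_3\wedge(\alpha H+\beta K_3+\sigma P_3)+fP_3\wedge H+lP_1\wedge P_2$;

**vii)** $\gamma(K_1+\tau_1P_1+z_1P_3)\wedge(K_2+\tau_2P_2+z_2P_3)+P_3\wedge P_y$ with $\gamma\ne0$;

**viii)** $\gamma(K_1+P_p)\wedge(K_2+P_q)$ with $q_1=0$, $\gamma\ne0$;

**ix)** $\eta(K_3+z_3P_3)\wedge K_1'+\eta(z_2P_1-z_1P_2)\wedge K_2'+\gamma K_1'\wedge K_2'$ with $K_a'=K_a+z_aP_3$, $\eta\ne0$;

**x)** $(sP_3-\alpha P_1)\wedge(K_3+P_p+fH)+(P_2-\nu P_3)\wedge(sK_2-\nu\alpha K_1)$ with $\alpha\neq0$.

The families are not disjoint. The five models of [3] are special cases of i) and vi).

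We begin the proof with some reductions. The set of limits lies in $\mathcal R_0$, and it is closed by a diagonal argument. If $X_n\to X$, the automorphisms $\exp{\rm ad}X_n$ of $\mathfrak g_{u_n}$ converge to the Galilei transformation $\exp{\rm ad}X$. Hence the set is Galilei invariant, and we may apply bounded boosts and arbitrary rotations to $r_n$.

Passing to a subsequence, we may assume that all $r_n$ lie in one class and that each parameter has a finite or infinite limit. Conjugates of entries 13–16 can be replaced by conjugates of entry 1 at distance less than $1/n$. Since $P_+\to P_3$ and $N_a\to K_a$, convergence may be tested on the coefficients in the light-cone basis. We drop the index $n$. For each class we find all limits and show that every member of each new family is reached.

**Class (A).** All parameters converge, and their limits satisfy (5) with $u=0$. If the limit of $s$ is nonzero, we get $\phi_1=\phi_2=0$ and $\beta\phi_3=0$, which is ii). If it is zero, then
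$$
\chi e_1=w_1e_3,\qquad \chi e_2=\beta e_1+w_2e_3,\qquad \chi e_3=0.\tag{12}
$$
Thus $\chi^3=0$, $\chi^2\phi=\beta w_1\phi_2e_3=0$ and $\mu=(-w_2,w_1,\beta)\perp\phi$. This is i).

Conversely, a nilpotent $\chi$ has the form (12) in some oriented orthonormal frame. If its rank is at most one, we can choose the frame so that $\beta=0$. If its rank is two, $\chi^2\phi=0$ means $\phi_2=0$. In both cases (5) holds with $s=0$ and constant parameters, so all of i) is reached.

For ii) we must solve $\beta_uf_u=-usl$ with $\beta_u\to\beta$ and $f_u\to f$. If one of $\beta,f$ is nonzero, keep it fixed and solve for the other. If both vanish, take $\beta_u=\sqrt u$ and $f_u=-sl\sqrt u$.

**Class (B).** This is a fixed linear space in the light-cone basis. Its limits are exactly iii).

**Class (C).** The quantities $s,\gamma,\gamma\tau,\gamma\tau^2,\sigma,w,y$ and $us\tau$ converge. If $\lim\gamma\ne0$, then $\tau$ converges and $us\tau\to0$. After a time translation the limit is v). If $\gamma\to0$, then $(\gamma\tau)^2=\gamma\cdot\gamma\tau^2\to0$, and the limit is iv).

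Conversely, v) is reached with $\tau=0$. Family iv) with $sf\ne0$ is reached with $\tau=-f/(us)$ and $\gamma=l/\tau^2$. The rest of iv) follows because the set of limits is closed.

**Class (D).** If $\theta$ is bounded, we undo the boost and use (7). Then $Z$, $P_y\wedge Z$ and $a_0$ converge separately. If $\lim Z\ne0$, then $y$ converges and can be translated away, which gives vi). If $Z\to0$, the limit is $r[\phi,\chi,\lambda,0]$ with $\chi e_a=0$ and $\chi e_3\perp e_3$. So $\chi^2=0$, and by (11) the limit is in i).

Otherwise $r$ has the form (8) with $\rho_1,\rho_2\to0$, because $|\rho_1|\le u$ and $|u\coth u\theta|\le u+1/|\theta|$. The coefficients $\gamma$, $\gamma\tau_a$, $\gamma z_a$ and $\gamma\tau_1\tau_2$ converge. Hence the terms containing $J_a$, and the terms $H\wedge K_a$, tend to zero.

If $\lim\gamma\neq0$, all parameters converge and we get vii). If $\gamma\to0$, the limit is $r[\phi,\chi,\lambda,0]$ with
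$$
\chi e_1=-\lim\gamma(\tau_2e_2+z_2e_3),\qquad\chi e_2=\lim\gamma(\tau_1e_1+z_1e_3),\qquad\chi e_3=0 .
$$
Since $(\gamma\tau_1)(\gamma\tau_2)\to0$, the matrix $\chi$ is nilpotent. If both $\gamma\tau_a$ tend to zero, then $\chi^2=0$.

Suppose instead that $\lim\gamma\tau_1\ne0$; the other case is symmetric. Then $\tau_2$ is bounded, and $\chi^2$ annihilates $e_1$ and $e_3$. The components of (8) along $P_3\wedge P_2$ and $H\wedge P_2$ form the expression
$$
(\gamma z_1\tau_2\,Q_1+y_2Q_2)\wedge P_2 .
$$
The first component shows that $y_2$ is bounded, so the second tends to zero. Thus $\phi_2=0$ and $\chi^2\phi=0$. By (11), the limit is again in i).

Conversely, vi) is reached by (7), and vii) by (8) with $\rho_a=u$, all other parameters being constant.

**Class (E).** The coefficients $\eta,\gamma,\beta,k$ and $\eta\tau$ converge, so $u\eta\tau\to0$. If $\lim(\eta,\gamma)\ne0$, then $\tau$ and $z_1$ converge too, and the limit is
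$$
(\eta K_3+\gamma K_2+\beta P_2+kP_3)\wedge(K_1+\tau P_1+z_1P_3).
$$
Every such element is reached with constant parameters. Up to rotations about the first axis, these are exactly the elements viii).

If $(\eta,\gamma)\to0$, the limit is a decomposable element of $\Lambda^2\langle H,K,P\rangle$ which vanishes modulo the $P_i$. It therefore equals $P_p\wedge Z$ for some $p$ and $Z\in\langle H,K,P\rangle$, and a rotation brings it to iii).

**Class (F).** Put
$$
\alpha=\eta\tau,\quad\beta=\gamma\tau,\quad s=-\eta z_1,\quad g=\gamma z_1,
$$
$$
m=\eta z_2+\gamma\tau,\quad k=\eta z_3-\gamma z_2,\quad \ell=k\tau-\eta z_2^2 .
$$
Expanding (10), we find the coefficients of $(P_1,P_2,P_+)\wedge(N_1,N_2,K_3)$ and the part in $\Lambda^2V$:
$$
\chi=\begin{pmatrix}0&m&-\alpha\\-\beta&s&0\\k&g&s\end{pmatrix},\qquad a=(\tau P_1+z_1P_+)\wedge(mP_2+u\alpha H)+\ell P_+\wedge P_1.\tag{13}
$$
These converge, and so do $\eta$ and $\gamma$. The remaining terms are $\eta K_3\wedge N_1+\gamma N_1\wedge N_2$ and
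$$
-u\alpha H\wedge N_1-uJ_3\wedge\big(\eta N_2+\alpha P_2+(m-\beta)P_+\big).
$$
The last expression tends to zero. The definitions imply
$$
\alpha g=-\beta s,\qquad \eta\ell=k\alpha-(m-\beta)^2.\tag{14}
$$

If $\lim\eta\ne0$, all parameters of (10) converge, and a time translation brings the limit to ix). All of ix) is reached with $\tau=0$ and constant parameters.

Next let $\eta\to0$ with $(\tau,z_1)$ bounded. Then $\alpha,s\to0$, and (14) gives $m-\beta\to0$. The limit is
$$
\gamma(K_1+\tau P_1+z_1P_3)\wedge(K_2+\tau P_2)+P_3\wedge(kK_1+\ell P_1),
$$
which is a time translate of v) or iii).

Finally let $\eta\to0$ and $|(\tau,z_1)|\to\infty$. Since $\gamma\tau,\gamma z_1,m\tau,mz_1$ are bounded, $\gamma\to0$ and $m\to0$. By (14), the limiting values obey $k\alpha=\beta^2$ and $\alpha g=-\beta s$. There are three possibilities.

1. If $\alpha\to0$ and $s\to0$, then $\beta\to0$ and $\chi^2\to0$. By (11), the limit is in i).

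2. If $\alpha\to0$ and $\lim s\ne0$, then again $\beta\to0$. The vector $\phi=u\alpha(\tau,0,z_1)$ satisfies $s\phi_1=-\alpha\phi_3$, so its limit is parallel to $e_3$. A quarter turn about $e_3$ gives ii) without the term $P_1\wedge K_2$.

3. If $\lim\alpha\ne0$, put $\nu=\lim\beta/\alpha$. In the limit $k=\nu^2\alpha$ and $g=-\nu s$. Moreover
$$
a=(\alpha P_1-sP_+)\wedge\Big(\frac{m\tau}{\alpha}P_2-\frac{\ell}{\alpha}P_++u\tau H\Big),\tag{15}
$$
and $m\tau,\ell,u\tau$ converge. The limit is x).

To reach a given element of x), fix $\alpha$, $s$, $\beta=\nu\alpha$ and the values of $m\tau$ and $\ell$ required by (15). Take $\tau=-f/u$, or $\tau=u^{-1/2}$ if $f=0$. Put $\eta=\alpha/\tau$, $\gamma=\beta/\tau$ and $z_1=-s/\eta$. Determine $z_2$ from $m$, and then $z_3$ from $\ell$. Now $m\to0$, and (14) gives $k\to\nu^2\alpha$. This completes the proof. $\square$

## 4. Nonrelativistic contractions: divergent twist factors

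A coproduct may converge although its twist factor does not. At first order in $h$, this is the distinction made in [7] between contracting the cocommutator and contracting the $r$-matrix. We now assume only that $\delta_{r_n}$ converges, with $r_n\in\mathcal R_{u_n}$.

Write $r_n=s_nb_0+r_n'$, where the matrix $\chi$ of $r_n'$ is traceless. We first show that $r_n'$ converges. Convergence of $[J_i,r_n]$ controls everything except the rotation invariant part, which is spanned by $K_i\wedge J_i$, $P_i\wedge J_i$ and $b_0$. The generator $H$ sends these three elements to $-P_i\wedge J_i$, $0$ and $0$, so the first coefficient converges. The second converges because
$$
[P_3,P_i\wedge J_i]=2P_1\wedge P_2,\qquad[P_3,b_0]=-u^2P_3\wedge H .
$$

If $s_n$ has a bounded subsequence, the theorem applies. Suppose that $|s_n|\to\infty$. Then the quadratic form $e\cdot\chi e$ of $r_n$ is definite for large $n$. But $\chi$ has rank at most two in classes (A), (B), (D) and (E), and $\chi_{11}=0$ in class (F). Hence, after rotations, $r_n$ has the form (6) with $s=s_n$.

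The coefficient $us$ of $H\wedge K_3$ converges to some $\kappa$. Since $[X,b_0]=O(u^2)$ for all $X$, the divergent term $sb_0$ contributes nothing to the limit of $\delta_{r_n}$. If $\kappa=0$, the argument given for class (C) leads to iv) or v). If $\kappa\ne0$, then $\tau$ converges, because $us\tau$ does. After a time translation, the limit is $\delta_r$ with

**xi)** $r=\kappa b_3+\gamma K_1\wedge K_2+P_3\wedge(\sigma J_3+K_w+P_y)$, where $\kappa\neq0$.

Every such $\delta_r$ is reached with $s=\kappa/u$ and $\tau=0$. Therefore *the limits of twisted Poincaré cocommutators are exactly the $\delta_r$ with $r$ Galilei equivalent to one of i)–xi).*

Family xi) does not come from a Galilei twist. The component of $[[r,r]]$ along $P_1\wedge P_2\wedge J_3$ is a nonzero multiple of $\kappa^2$. The cocommutator fixes $r$ up to the Galilei invariant $b_0$, which does not change $[[r,r]]$.

Many Galilei twists remain excluded even in this weaker sense. Galilean boosts and momenta commute, so every $r[0,\chi,\lambda,\xi]$ defines an Abelian twist. These elements form a space of dimension 15. Inside it, each of our families has at most seven parameters up to rotations, time translations included. The limits thus fill a subset of dimension at most 10.

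A simple example is
$$
r=P_1\wedge K_2+P_2\wedge K_1,
$$
the sum of two commuting copies of the fifth model of [3]. For $r+sb_0$, the matrix $\chi$ has three distinct real eigenvalues $s,s\pm1$. For the limits of the form $r[\phi,\chi,\lambda,0]$, the spectrum of $\chi$ is Galilei invariant and is one of
$$
(s,0,0),\qquad(s,s,0),\qquad(s,s,s),\qquad(0,\,s+i\nu\alpha,\,s-i\nu\alpha).
$$
So each summand of $r$ is a contraction limit, but $\delta_r$ is not a limit of twisted Poincaré cocommutators.

## 5. Noncommutative Galilei space-times

We first quantize i)–x) in closed form, using subordinated Abelian twists [15]. Suppose that $r=r_1+r_2+r_3$, that each $r_j$ has an Abelian carrier, and that this carrier annihilates $r_i$ for $i<j$. Then the carrier of $r_j$ stays primitive under the preceding twists, so
$$
\mathcal K=e^{hr_3/2}\,e^{hr_2/2}\,e^{hr_1/2}\tag{16}
$$
is a twist. Every member of i)–x) has such a decomposition, with unlisted terms equal to zero:

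- If $r$ contains neither $J_3$ nor $H$, take $r_1=r$.
- If $r$ contains $H$ but not $J_3$, then $\xi=0$. Rotate $\phi$ onto the third axis, so that $\chi_{12}=\chi_{21}$ by (11). Take $r_3=\chi_{a3}P_a\wedge K_3$ and $r_2=P_3\wedge(\phi_3H+\chi_{3j}K_j)$, and let $r_1$ be the remainder.
- In iii)–v) with $\sigma\ne0$, a boost and a translation remove $w$ and $y$. Let $r_2$ be the displayed term $P_3\wedge(\cdots)$, and $r_1$ the remainder.
- In vi), take $r_2=J_3\wedge Z$ with $Z=\alpha H+\beta K_3+\sigma P_3$, and $r_1=a_0$.

As in [3], the generators act on functions of $(t,x)$. In our conventions
$$
H=-\partial_t,\quad P_i=\partial_i,\quad K_i=t\partial_i,\quad J_i=-\epsilon_{ijk}x_j\partial_k .
$$
Let $\omega$ denote pointwise multiplication, and put
$$
F\star G=\omega(\mathcal K^{-1}\rhd F\otimes G),\qquad \{F,G\}=\omega(r\rhd F\otimes G).
$$

For coordinate functions, $[F,G]_\star=-h\{F,G\}$ holds exactly. Indeed, $r_1^2$ annihilates $F\otimes G$. Outside vi), $r_2$ and $r_3$ leave a constant in one leg, which any further factor annihilates. In vi), $r_1r_2$ annihilates $F\otimes G$, and $r_2^2$ acts on it as $J_3^2\otimes Z^2+Z^2\otimes J_3^2$. This term leaves a constant leg and, being symmetric, cancels in the commutator.

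Up to Galilei transformations, the contraction limits give exactly the following space-times. Brackets not shown vanish.

**a)** Canonical and linear type:
$$
\{t,x_i\}=\phi_i,\qquad\{x_i,x_j\}=\epsilon_{ijk}(\lambda_k+t\mu_k),\qquad\mu\cdot\phi=0 .
$$
These come from the limits with $\xi=0$ and no $J_3$. All of them occur in i). To see this, choose $\chi_{ij}=p_iq_j$ with $p\perp q$ and $p\times q=\mu$, so that $\chi^2=0$.

**b)** Quadratic type with classical time:
$$
\{x_i,x_j\}=\epsilon_{ijk}\Theta_k(t),\qquad\Theta(t)=\lambda+t\mu+t^2\xi,\qquad\xi\ne0,
$$
subject to the single condition
$$
\Delta:=(\xi\cdot\mu)^2-4|\xi|^2\,(\xi\cdot\lambda)\ \ge\ 0.\tag{17}
$$
These come from v) with $\sigma=0$, vii), viii) and ix). In these four families $\xi\cdot\Theta(t)$ equals, respectively,
$$
\gamma^2t^2,\quad\gamma^2(t+\tau_1)(t+\tau_2),\quad\gamma^2(t+p_1)(t+q_2),\quad(\eta^2+\gamma^2)t^2+\eta^2z_3t-\eta^2z_2^2 .
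$$
Each polynomial has real zeros, which is the Galilei invariant condition (17). Conversely, rotate $\xi$ to $\gamma e_3$. In vii), $\Theta_3=\gamma(t+\tau_1)(t+\tau_2)$ is an arbitrary quadratic with real zeros, and $z_a,y_a$ make $\Theta_1,\Theta_2$ arbitrary affine functions.

**c)** Axial type:
$$
\{t,x_1\}=\alpha x_2,\quad\{t,x_2\}=-\alpha x_1,\quad\{t,x_3\}=f,
$$
$$
\{x_1,x_2\}=l,\quad\{x_1,x_3\}=(\sigma+\beta t)x_2,\quad\{x_2,x_3\}=-(\sigma+\beta t)x_1 .
$$
These come from vi). Families iii) and iv) with $\sigma\ne0$ give special cases.

**d)** Mixed type, coming from v) with $\sigma\neq0$:
$$
\{x_1,x_2\}=\gamma t^2,\qquad\{x_3,x_1\}=\sigma x_2,\qquad\{x_3,x_2\}=-\sigma x_1 .
$$

The restriction (17) cannot be avoided by starting from a non-twisted quantum Poincaré group. For any $r\in\Lambda^2\mathfrak g_u$, define $\lambda,\chi,\xi$ and $\Delta$ from its components in $\Lambda^2\langle K,P\rangle$. We claim that *$\Delta\ge0$ for every Lie bialgebra structure $\delta_r$ on the Poincaré algebra.*

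Let first $r\in\mathcal R_u$. The map $\psi$ which divides $K_i$ and $P_i$ by $\varepsilon$ is an isomorphism $\mathfrak g_u\to\mathfrak g_{\varepsilon u}$. As $\varepsilon\to0$, we have $\varepsilon^2\psi(r)\to r[0,\chi,\lambda,\xi]$. This element is therefore a contraction limit, and $\Delta\ge0$.

Now let $r\notin\mathcal R_u$. We may assume $\xi\ne0$, since otherwise $\Delta=0$. Then $r$ is conjugate to entry 6. For $e=p_0H+P_p$ put $b_e=p_0b_0+u^2p_ib_i$. The map $e\mapsto b_e$ is Lorentz covariant, and a translation changes $b_e$ by an element of $e\wedge V$ [10]. Hence
$$
r=r'+b_e+e\wedge v,\qquad r'\in\mathcal R_u,\quad v\in V,
$$
where $e$ commutes with both factors of the Lorentz–Lorentz part of $r'$. By (1), $p$ is orthogonal to their boost vectors, so $p\parallel\xi$. The term $b_e$ changes none of $\lambda,\mu,\xi$. The term $e\wedge v$ adds to $\lambda$ a vector orthogonal to $\xi$. Thus $\Delta(r)=\Delta(r')\ge0$, which proves the claim.

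On Minkowski space the boosts act as $K_i=t\partial_i+u^2x_i\partial_t$. For every $u$, the covariant bracket defined by $r$ therefore satisfies $\{x_i,x_j\}|_{x=0}=\epsilon_{ijk}\Theta_k(t)$. So (17) survives even if only these brackets converge. Consider the two Abelian Galilei twists
$$
r=K_1\wedge K_2\pm P_1\wedge P_2,\qquad[x_1,x_2]_\star=-h\,(t^2\pm1).
$$
The one with the lower sign is a contraction limit. The one with the upper sign is not a limit of the space-time brackets of any Poincaré Lie bialgebras.

## 6. Final remarks

The contraction limits of Poincaré twists in $D=4$ are the ten families i)–x), and they lead to the space-times a)–d). Convergence of cocommutators alone adds only family xi).

Our classification is by the classical $r$-matrix. We have not distinguished twists which share an $r$-matrix but differ at higher order in $h$, and family xi) was treated only as a Lie bialgebra. For non-triangular Poincaré bialgebras we proved the restriction (17), but did not list all limits. Such a list, and the analogous problem for the Carroll limit $c\to0$, are natural next steps.
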